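\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LUC}{\mathrm{LUC}}
\newcommand{\GL}{G^{\mathrm{LUC}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Topological Centre Theorems\\
for $L_1(G)^{**}$ and $\LUC(G)^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a locally compact group $G$, the topological centres of $L_1(G)^{**}$ and
$\LUC(G)^*$ are $L_1(G)$ and $\M(G)$, by theorems of Lau--Losert and Lau.
We prove both results, in the sharpened form due to Neufang, from two short
lemmas about right translates. Compact and non-compact groups are treated
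together. The argument needs neither Mazur's property of higher level nor a
general factorization theorem, and everything it quotes is textbook material.
\end{abstract}

\section{Introduction}

This note gives a short, self-contained proof of the two basic theorems on
topological centres in abstract harmonic analysis. Throughout, $G$ is an arbitrary
locally compact group, $\LUC(G)$ is the $C^*$-algebra of bounded left uniformly
continuous functions on $G$, and $\GL$ is its Gelfand spectrum, that is, the
$w^*$-closure of the point evaluations $\delta_x$ in $\LUC(G)^*$. The products
that occur in the statements are recalled below.

\begin{theorem}\label{one}
For $m\in L_1(G)^{**}$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $m\in L_1(G)$;
\item[\rm(ii)] $m$ lies in the topological centre, i.e., $m\odot n=m.n$ for all
$n\in L_1(G)^{**}$;
\item[\rm(iii)] $m\odot n=m.n$ whenever $n$ is a Hahn--Banach extension of an
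element of $\GL$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) is due to I\c{s}\i k--Pym--\"Ulger \cite{IPU} for
compact groups and to Lau--Losert \cite{LL} in general. Neufang \cite{N1} added
(iii) for non-compact groups.

\begin{theorem}\label{two}
For $m\in\LUC(G)^*$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $m\in\M(G)$;
\item[\rm(ii)] $m$ lies in the topological centre, i.e., $n\mapsto m\cdot n$ is
$w^*$-$w^*$-continuous on $\LUC(G)^*$;
\item[\rm(iii)] $p\mapsto m\cdot p$ is $w^*$-$w^*$-continuous on $\GL$.
\end{itemize}
\end{theorem}

Here the equivalence of (i) and (ii) is Lau's theorem \cite{Lau}, and (iii) again
comes from \cite{N1}.

Our notation follows \cite{N1}. Let $\lambda$ be a left Haar measure, $\Delta$ the
modular function and $e$ the identity of $G$. We identify $L_\infty(G)$ with
$L_1(G)^*$ and put $(l_xh)(s)=h(xs)$ and $(r_xh)(s)=h(sx)$. For $f\in L_1(G)$,
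$h\in L_\infty(G)$ and $m,n\in L_1(G)^{**}$, the first and second Arens products
are built up as follows:
\begin{align*}
(h\odot f)(x)&=\int f(s)h(sx)\,ds, & (f.h)(s)&=\int h(sx)f(x)\,dx,\\
\pair{n\odot h}{f}&=\pair{n}{h\odot f}, & \pair{h.m}{f}&=\pair{m}{f.h},\\
\pair{m\odot n}{h}&=\pair{m}{n\odot h}, & \pair{m.n}{h}&=\pair{n}{h.m}.
\end{align*}
For $m,n\in\LUC(G)^*$ and $f\in\LUC(G)$, one sets
\[
(n\cdot f)(x)=\pair{n}{l_xf},\qquad \pair{m\cdot n}{f}=\pair{m}{n\cdot f}.
\]
Since $h\odot f$ always lies in $\LUC(G)$, the function $n\odot h$ depends only on
the restriction $p$ of $n$ to $\LUC(G)$. We denote it by $p\diamond h$. The map
$p\mapsto p\diamond h$ is $w^*$-$w^*$-continuous, and $\delta_x\diamond h=r_xh$.

The present proof relates to earlier ones as follows.
\begin{itemize}
\item The closest proof is that of \cite{N1}. It factorizes arbitrary bounded
families of cardinality $\kappa$, the compact covering number of $G$, through
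$\GL$. It then invokes a separate theorem, Mazur's property of level $\kappa$ for
$L_1(G)$. Theorem~\ref{two} further requires a description of $\M(G)$ by normal
operators on $L_\infty(G)$, and the compact case of Theorem~\ref{one} is quoted.
Factorization and Mazur's property also underlie the recent general treatment
in \cite{FG}.

\item We test a functional on just two explicit families: the truncations of one
function (Lemma~\ref{infinity}) and the unions of one disjoint sequence of sets
(Lemma~\ref{local}). This removes Mazur's property, the operator representation
and the separate compact case. The first lemma alone yields Theorem~\ref{two}.

\item The construction in Lemma~\ref{infinity} is borrowed. The transfinite choice
of disjoint translates appears in \cite[Lemma~3]{LL}, and indexing them by pairs
is the device behind Neufang's factorization theorem; see
\cite[Theorem~2.2]{N2}. Continuity on orbit closures was used for $\LUC(G)^*$ by
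Pachl \cite{P}, who concludes by means of uniform measures.

\item Lemma~\ref{local} rests on Nikod\'ym's convergence theorem, a form of weak
sequential completeness. That property was applied to topological centres in
\cite{LU,BLP}. Our way of reducing to sequences is in the spirit of the
Kakutani--Kodaira theorem, but it takes only one auxiliary function on $G$, and
no subgroups or quotients.

\item We use condition (iii) of Theorem~\ref{one} only for characters $n$ of
$L_\infty(G)$. That these suffice is known from \cite{DLS}. We do not recover the
finer results of \cite{BIP,FNP} on finite sets of test points. For a different
method, based on slowly oscillating functions, see \cite{FS}.
\end{itemize}

\section{Preliminaries}

For $h\in L_\infty(G)$, let $O(h)$ be the $w^*$-closure of $\{r_xh:x\in G\}$.
Call $m\in L_\infty(G)^*$ \emph{orbit-continuous} if its restriction to every
$O(h)$ is $w^*$-continuous.

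A continuous surjection between compact Hausdorff spaces is a quotient map, and
$p\mapsto p\diamond h$ is such a surjection from $\GL$ onto $O(h)$. Thus $m$ is
orbit-continuous as soon as
\begin{equation}\label{cont}
p\mapsto\pair{m}{p\diamond h}\quad\text{is continuous on $\GL$ for every }
h\in L_\infty(G).
\end{equation}

The first lemma excludes mass at infinity.

\begin{lemma}\label{infinity}
If $m\in L_\infty(G)^*$ is orbit-continuous and vanishes on all compactly
supported functions, then $m=0$.
\end{lemma}

\begin{proof}
This is trivial for compact $G$. Otherwise, the least cardinality $\kappa$ of a
cover of $G$ by compact sets is infinite. Multiply the members of such a cover by
a compact neighbourhood of $e$ and take finite unions. This gives an upward
directed family $\K$ of $\kappa$ compact sets such that every compact subset of
$G$ lies in one of them.

List $\K\times\K$ as $(K_\alpha,L_\alpha)_{\alpha<\kappa}$. Fewer than $\kappa$
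compact sets cannot cover $G$, so we may choose recursively
\[
x_\alpha\notin\bigcup_{\beta<\alpha}L_\alpha^{-1}L_\beta x_\beta .
\]
The sets $L_\alpha x_\alpha$ are then pairwise disjoint. Given
$f\in L_\infty(G)$, put
\[
h=\sum_{\alpha<\kappa}r_{x_\alpha}^{-1}\bigl(f\one_{K_\alpha\cap L_\alpha}\bigr).
\]
The terms are uniformly bounded and live on these disjoint sets, so the sum
converges $w^*$ in $L_\infty(G)$, and $r_{x_\alpha}h=f\one_{K_\alpha}$ on
$L_\alpha$.

Hence, for all $K,L\in\K$, some right translate of $h$ agrees with $f\one_K$ on
$L$. As $L$ increases, these translates converge $w^*$ to $f\one_K$, so
$f\one_K\in O(h)$. As $K$ increases, $f\one_K$ converges $w^*$ to $f$. Therefore
$f\in O(h)$ and $\pair{m}{f}=\lim_K\pair{m}{f\one_K}=0$.
\end{proof}

The second lemma describes $m$ on compact sets. We use Nikod\'ym's convergence
theorem \cite[III.7.4]{DS}: \emph{if a sequence of complex measures on a
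$\sigma$-algebra converges on every set, then its limit is countably additive.}

\begin{lemma}\label{local}
Let $m\in L_\infty(G)^*$ be orbit-continuous, and suppose that
\begin{equation}\label{fubini}
\pair{m}{u.h}=\int u(x)\pair{m}{r_xh}\,dx
\qquad(u\in C_c(G),\ h\in L_\infty(G)).
\end{equation}
Then for every compact $K\subseteq G$ there is $g_K\in L_1(G)$ with
$\pair{m}{h\one_K}=\pair{h}{g_K}$ for all $h\in L_\infty(G)$.
\end{lemma}

\begin{proof}
The set function $E\mapsto\pair{m}{\one_E}$ on the Borel subsets of $K$ vanishes
on null sets. By the Radon--Nikod\'ym theorem and the density of simple
functions, it suffices to show that it is countably additive.

Let $E_1,E_2,\dots$ be disjoint Borel subsets of $K$. Put
\[
h_A=\sum_{j\in A}\one_{E_j}\quad(A\subseteq\N),\qquad
\omega(x)=\sum_{j\in\N}\|r_x\one_{E_j}-\one_{E_j}\|_1\quad(x\in G).
\]
The $j$th term of $\omega$ is continuous and at most
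$(1+\Delta(x)^{-1})\lambda(E_j)$. So $\omega$ is continuous, and $\omega(e)=0$.
Choose probability densities $u_k\in C_c(G)$ supported in $\{\omega<1/k\}$, and
set
\[
\nu_k(A)=\pair{m}{u_k.h_A}.
\]
Each $\nu_k$ is finitely additive. It is countably additive because, by left
invariance of $\lambda$,
\[
|\nu_k(A)|\le\|m\|\,\|u_k\|_\infty\sum_{j\in A}\lambda(E_j).
\]

Now fix $A$. If $\omega(x_k)<1/k$ for all $k$, then $\|r_{x_k}h_A-h_A\|_1<1/k$,
so the bounded sequence $(r_{x_k}h_A)$ converges $w^*$ to $h_A$. By
orbit-continuity, $\pair{m}{r_{x_k}h_A}\to\pair{m}{h_A}$. Since this holds for
every such sequence $(x_k)$, formula \eqref{fubini} gives
\[
|\nu_k(A)-\pair{m}{h_A}|
\le\sup_{\omega(x)<1/k}|\pair{m}{r_xh_A-h_A}|\longrightarrow0 .
\]
By Nikod\'ym's theorem, $A\mapsto\pair{m}{h_A}$ is countably additive. In
particular, $\pair{m}{h_\N}=\sum_j\pair{m}{\one_{E_j}}$.
\end{proof}

\begin{remark}
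For non-compact $G$, the case treated in \cite{N1}, one can do without
\eqref{fubini} and Nikod\'ym's theorem. Run the construction of
Lemma~\ref{infinity} over $\N\times\K$, with the tails $h_{\{k,k+1,\dots\}}$ in
place of the functions $f\one_K$. The tails then lie in a single set $O(h)$ and
tend $w^*$ to $0$, so the values of $m$ on them tend to $0$.

For compact $G$, hypothesis \eqref{fubini} cannot be dropped. There are invariant
means on $L_\infty(\mathbb{T})$ other than the Haar integral \cite{R}. They are
constant on each $O(h)$ and do not belong to $L_1(\mathbb{T})$.
\end{remark}

\section{Application to the two topological centres}

\begin{proof}[Proof of Theorem~\ref{one}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow directly from the
definitions. Assume (iii).

Let $\Omega$ be the Gelfand spectrum of $L_\infty(G)$. Restriction to the unital
$C^*$-subalgebra $\LUC(G)$ is a continuous surjection $\rho:\Omega\to\GL$, and
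each $n\in\Omega$ is a Hahn--Banach extension of $\rho(n)$. So, for
$h\in L_\infty(G)$, condition (iii) gives
\begin{equation}\label{char}
\pair{n}{h.m}=\pair{m}{\rho(n)\diamond h}\qquad(n\in\Omega).
\end{equation}
The left side is continuous in $n$, and $\rho$ is a quotient map. Hence
\eqref{cont} holds and $m$ is orbit-continuous.

The continuous function in \eqref{cont} is the Gelfand transform of some
$\varphi\in\LUC(G)$, and evaluation at $\delta_x$ shows that
$\varphi(x)=\pair{m}{r_xh}$. By \eqref{char}, every character of $L_\infty(G)$
takes the same value on $h.m$ and on $\varphi$. Thus $h.m=\varphi$, and pairing
with $u$ gives \eqref{fubini}.

Lemma~\ref{local} now provides the functions $g_K$. For compact sets
$K\subseteq L$ we have $g_K=g_L\one_K$, so
\[
\|g_L-g_K\|_1=\|g_L\|_1-\|g_K\|_1 .
\]
As $\|g_K\|_1\le\|m\|$, the net $(g_K)$ is Cauchy. Its limit $g\in L_1(G)$
satisfies $g\one_K=g_K$ for every $K$. The functional $m-g$ is therefore
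orbit-continuous and vanishes on compactly supported functions. By
Lemma~\ref{infinity}, $m=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
For $\mu\in\M(G)$ and $f\in\LUC(G)$, the Bochner integral
$F=\int l_xf\,d\mu(x)$ exists in $\LUC(G)$, and
$\pair{\mu\cdot n}{f}=\pair{n}{F}$ for all $n$. Hence (i) implies (ii), which
clearly implies (iii).

Assume (iii). Subtracting the measure that represents $m$ on $C_0(G)$, we may
suppose that $m$ vanishes on $C_0(G)$, and we must show that $m=0$. Fix
$g\in C_c(G)$ and define $m_g\in L_\infty(G)^*$ by
\[
\pair{m_g}{h}=\pair{m}{h\odot g}.
\]
If $h$ has compact support, then $h\odot g\in C_c(G)$, so $\pair{m_g}{h}=0$.

Next, for $h\in L_\infty(G)$ and $p\in\GL$ we have
\[
(p\diamond h)\odot g=p\cdot(h\odot g).
\]
Indeed, the values of both sides at a point $x$ depend continuously on $p$, and
for $p=\delta_y$ both equal $(h\odot g)(xy)$. Consequently
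$\pair{m_g}{p\diamond h}=\pair{m\cdot p}{h\odot g}$, which is continuous in $p$
by (iii). So $m_g$ is orbit-continuous, and Lemma~\ref{infinity} gives $m_g=0$.

Finally, let $f\in\LUC(G)$. If $g\in C_c(G)$ is a probability density supported
in a neighbourhood $V$ of $e$, then
$\|f\odot g-f\|_\infty\le\sup_{s\in V}\|l_sf-f\|_\infty$, and this tends to $0$
as $V$ shrinks. Since $\pair{m}{f\odot g}=\pair{m_g}{f}=0$, we obtain
$\pair{m}{f}=0$.
\end{proof}

\end{document}
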